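\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\spz}{\rightsquigarrow}

\begin{document}
\title{A short proof of \'etale duality on arithmetic schemes}
\author{Claude}
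\date{Autonomous unpublished manuscript}
\maketitle

Jannsen, Saito and Sato \cite{JSS} proved a duality theorem for constructible
sheaves on every separated scheme of finite type over $\Z$. They also determined
its dualizing complex, and this is where most of their work lies. They computed
it in characteristic $p$, showed that Kato's residue maps glue it together in a
unique way, and found Kato's complexes in its niveau spectral sequence. We give a
shorter proof of the duality and of this description. It includes the signs and
puts no condition on the singularities or on the order of the torsion.

The proof rests on three observations. First, the dualizing complex of the base
comes from tensoring the divisor sequence of $\Gm$ with $\Q/\Z$. Second, in
characteristic $p$ it is enough to work at generic points, where the required
duality is a direct limit of Serre dualities on projective space. Third, in mixed
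characteristic the discrepancy between the connecting map and the residue map
defines a morphism into the dualizing complex of the special fiber, and adjunction
forces this morphism to vanish.

\subsection{Kato's complexes}
Throughout, $S$ is the spectrum of a perfect field, or of a one-dimensional
Dedekind domain with perfect residue fields whose fraction field $K$ has
characteristic $0$. We call the latter the \emph{Dedekind case} and put
$\eta=\Spec K$. An $S$-scheme $f:X\to S$ is separated and of finite type. For
$x\in X$ put
\[
|x|=\operatorname{trdeg}\big(\kappa(x)/\kappa(f(x))\big)+\dim\overline{\{f(x)\}},
\qquad X_q=\{x\in X: |x|=q\}.
\]
We write $y\spz x$ if $x\in\overline{\{y\}}$ and $|y|=|x|+1$, that is, if $x$ has
codimension one in $\overline{\{y\}}$.

Fix a prime $p$ and $1\le n\le\infty$, and put $\La=\Z/p^n$, where
$\Z/p^\infty=\Q_p/\Z_p$. Where $p$ is invertible, $\La(r)$ is the Tate twist. At
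a point $x$ of characteristic $p$ it denotes $W_n\Omega^r_{x,\log}[-r]$. For
$y\spz x$ one has Kato's residue maps (see \S\ref{residue})
\[
\partial_{y,x}:H^{m+1}(y,\La(r+1))\longrightarrow H^m(x,\La(r)),
\]
where we take $r=|x|$ if $\ch\kappa(x)=p$, and $r$ is arbitrary otherwise. By
\cite[1.7]{K1} they satisfy
\begin{equation}\label{dd}
\sum_{y\spz w\spz z}\partial_{w,z}\,\partial_{y,w}=0 ,
\end{equation}
and they are the differentials of Kato's complexes.

If $S$ is the spectrum of a field of characteristic $p$, put
$\nu_x=W_n\Omega^{|x|}_{x,\log}$ and let $i_x:x\to X$ be the natural map. Moser's
complex $M_X$ of \'etale sheaves has the term $\bigoplus_{x\in X_q}i_{x*}\nu_x$ in
degree $-q$. Its differential has the components $-\partial_{y,x}$.

\subsection{The dualizing complex}
In the Dedekind case let $j:U=X[1/p]\to X$ be the inclusion and $i:Y\to X$ its
closed complement. For $X=S$ the complex $Rj_*\La(1)$ lies in degrees $0$ and $1$
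(Lemma \ref{cd}). Kummer theory and the valuations therefore define a morphism
\[
\delta^{\val}:Rj_*\La(1)\longrightarrow i_*\La[-1].
\]
Let $\La(1)'$ be its mapping fiber and put $D_S=\La(1)'[2]$. If $S$ is the
spectrum of a field, put $D_S=\La$. In both cases let $D_X=Rf^!D_S$.

In the Dedekind case $D_X$ is a mapping fiber of
\[
\delta_X:=Rf^!(\delta^{\val})[2]:\ Rj_*D_U\longrightarrow i_*D_Y[1],
\]
where $D_Y$ is formed over the residue fields of $S$. We write $\mathbf D_X$ for
the direct sum over all primes $p$ of the complexes $D_X$ with $n=\infty$.

\subsection{The main theorem}
For $x\in X$ with closure $Z$ let $D_x=D_Z|_x$. The \'etale homology
$H^{-*}(X,D_X)$ is the abutment of the niveau spectral sequence \cite{BO}, with
$E^1_{q,t}=\bigoplus_{x\in X_q}H^{-q-t}(x,D_x)$. The purity isomorphisms and the
components appearing below are defined in \S\ref{purity}.

\begin{thm}[Jannsen--Saito--Sato]\label{main}\
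\begin{enumerate}
\item Let $S$ be the spectrum of the ring of integers of a number field, and put
$H^m_c(X,-)=H^m_c(S,Rf_!-)$, with $H_c^m(S,-)$ as in \cite[II.2]{Mi2}. There is a
canonical trace map $H^1_c(X,\mathbf D_X)\to\Q/\Z$. For every bounded complex $L$
on $X$ with constructible torsion cohomology sheaves, it yields a perfect pairing
of finite groups
\[
H^m_c(X,L)\times\Ext^{1-m}_X(L,\mathbf D_X)\longrightarrow\Q/\Z .
\]

\item Let $S$ be the spectrum of a perfect field of characteristic $p$. There are
canonical isomorphisms $\theta_X:M_X\to D_X$, compatible with \'etale pull-back
and proper push-forward.

\item For any $S$ there are canonical purity isomorphisms $D_x\cong\La(q)[2q]$ for
$x\in X_q$. They give
\[
E^1_{q,t}=\bigoplus_{x\in X_q}H^{q-t}(x,\La(q)),
\]
and $d^1$ has the components $-\partial_{y,x}$. If $p$ is invertible on $X$, the
same holds after any Tate twist.

\item In the Dedekind case, $\delta_X$ is the only morphism
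$Rj_*D_U\to i_*D_Y[1]$ whose component at $(y,x)$ is $\partial_{y,x}$ for all
$y\spz x$ with $y\in X_\eta$ and $x\in Y$. If $X_\eta$ is smooth and
equidimensional, the components at the generic points $y$ of $X_\eta$ already
determine it. The mapping fiber $D_X$ of $\delta_X$ is unique up to unique
isomorphism.
\end{enumerate}
\end{thm}

In \cite{JSS}, part (1) is the theorem of \S1.1. Part (2), with Corollary
\ref{traces} below, is Theorem 3.6.2. Part (3) is the comparison announced in
\S0.3 and completed in Theorem 4.10.2. Part (4) consists of Theorems 4.2.1 and
4.11.1. We use no result of that paper. Its auxiliary statements on the Gysin maps
of Gabber and Gros, and its variants over bases of higher dimension, are not needed
here and are not reproved.

\subsection{Earlier work}
The passage from Artin--Verdier duality to (1) by adjunction is the same as in
\cite{JSS} and \cite{Ge}. What is shortened is the comparison of $\La(1)'$ with
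$\Gm$, which here needs no Gysin maps and no sign computation.

The proof of (2) in \cite{JSS} follows Moser \cite{Mo}. It uses de Jong's
alterations to reduce to Milne's duality for smooth proper varieties, and it uses
the Gersten resolution of Gros and Suwa. Geisser's duality for cycle complexes
\cite{Ge}, compared with Moser's complex by Zhong \cite{Zh}, also rests on
alterations and Milne's duality. We use none of these results. Our construction
of $\theta_X$ from the degree map is close to those in \cite{JSS,Ge}. The idea of
deducing $p$-torsion duality from coherent duality, with Frobenius transposed to
the Cartier operator, is due to Serre \cite{Se1} and Milne \cite{Mi1}. Kato
\cite{K2}, Ren \cite{Re}, and Baudin and R\"ulling \cite{BR} developed it on
singular schemes with Grothendieck's dualizing complexes. By passing to the
generic point first, we need coherent duality only on $\mathbb P^d$.

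For (3) in mixed characteristic and for (4), the only earlier proof we know is
that of \cite[\S4]{JSS}. We take from it the induction on dimension, its initial
case, and the idea of combining \eqref{dd} with adjunction and a bound on
cohomological dimension. There one constructs a morphism with the right residues
on an open subscheme, extends it by a morphism of triangles, and identifies the
extension by a global criterion. Working with the discrepancy replaces these three
steps by a single vanishing (\S\ref{step}). Our proof of the uniqueness of
$\delta_X$ is essentially that of \cite{JSS}. We observe that the same exact
sequence gives the uniqueness of the mapping fiber, for which \cite{JSS} uses
perverse sheaves.

\subsection{Conventions}
Sheaves and cohomology are \'etale. For $n<\infty$ we work with $\La$-modules. For
$n=\infty$ we work with torsion sheaves, whose bounded below derived category is a
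full subcategory of that of all abelian sheaves. We use the formalism of $Rf_!$
and $Rf^!$ from \cite[XVII, XVIII]{SGA4}. In particular, $Rf_!$ preserves bounded
constructible complexes, and $Rf^!$ commutes with restriction of scalars. We often
use that
\begin{equation}\label{deg}
\Hom(A,B)=\Hom(\cH^aA,\cH^aB)\qquad\text{for }A\in D^{\le a},\ B\in D^{\ge a}.
\end{equation}

In the Dedekind case let $K^{\sh}$ be the fraction field of the strict
henselization of $S$ at a closed point $s$. Since $\kappa(s)$ is perfect,
$K^{\sh}$ is a $C_1$ field by Lang's theorem. Hence it has cohomological dimension
$\le1$, and $H^m(K^{\sh},\Gm)=0$ for $m>0$ \cite[II.3]{Se2}.

\begin{lem}\label{cd}
Let $V$ be a $K$-scheme of finite type and dimension $\le q$, or the spectrum of a
residue field of such a scheme. Let $g:V\to X$ be an affine morphism over $S$, and
$F$ a torsion sheaf on $V$. Then $(Rg_*F)|_{X_s}$ lies in degrees $\le q+1$.
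\end{lem}

\begin{proof}
Each stalk is the cohomology of a limit of affine $K^{\sh}$-schemes of finite type
and dimension $\le q$. Over $\overline K$ these have cohomological dimension
$\le q$ by Artin's theorem \cite[XIV 3.2]{SGA4}, and $K^{\sh}$ adds at most $1$.
\end{proof}

\subsection{Connecting morphisms and purity}\label{purity}
For any closed immersion $i$ with open complement $j$, let
$\delta^{\loc}(A):Rj_*j^*A\to i_*Ri^!A[1]$ be the morphism that induces the usual
connecting maps of the localization sequence. It is natural in $A$ and commutes
with even shifts. It also commutes with $Rf^!$, which carries localization
triangles to localization triangles. For $y\spz x$, localization on the two-point
scheme $\Spec\cO_{\overline{\{y\}},x}$ gives
\[
d_{y,x}:(Ri_{y*}D_y)|_x\longrightarrow D_x[1].
\]
On cohomology these morphisms induce the components of $d^1$.

In the Dedekind case we have $Ri_s^!D_S\cong\La$ for each closed point $s$. This
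follows from the defining triangle if $\ch\kappa(s)=p$, and from Kummer theory
otherwise. We normalize this isomorphism by requiring that $d_{\eta,s}$ be
\emph{minus} the valuation, which is the normalization of \cite[\S2.2,
\S4.9]{JSS}. It identifies the complexes $D_Z$ formed over $S$ and over $s$, for
any $s$-scheme $Z$. It also gives
\begin{equation}\label{sign}
\delta_X=-\delta^{\loc}(D_X).
\end{equation}

Let $x\in X_q$. The purity isomorphism $D_x\cong\La(q)[2q]$ is defined as follows.
\begin{itemize}
\item If $\ch\kappa(x)=p$, it is given by Theorem \ref{main}(2) over $f(x)$.
\item Otherwise, a dense open subset of $\overline{\{x\}}$ is smooth over $f(x)$
if this point is closed, and over $S[1/p]$ if it is not. We apply Poincar\'e
duality: $Rg^!=g^*(e)[2e]$ for $g$ smooth of relative dimension $e$ and $p$
invertible \cite[XVIII 3.2.5]{SGA4}.
\end{itemize}
These isomorphisms commute with \'etale base change.

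Finally, let $\gamma:Rj_*D_U\to i_*D_Y[1]$ be any morphism, and let $y\spz x$ with
$y\in X_\eta$ and $x\in Y$. Apply $R\iota^!$ for $\iota:\overline{\{y\}}\to X$ and
restrict to $x$. The result is the \emph{component}
$\gamma_{y,x}:(Ri_{y*}D_y)|_x\to D_x[1]$.

\subsection{Residue maps}\label{residue}
Let $y\spz x$ and $q=|x|$. Put $e=q$ if $\ch\kappa(x)=p$, and $e=0$ otherwise.
Then $\La(q)[-1]$ on $x$ lies in degree $e+1$, and $(Ri_{y*}\La(q+1))|_x$ lies in
degrees $\le e+1$. Indeed, if $\ch\kappa(x)\ne p$, the fraction field of a
strictly henselian discrete valuation ring over $x$ has $p$-cohomological
dimension $1$. The other cases follow from Lemma \ref{cd} and Corollary
\ref{acyclic}.

Kato's residue map
\[
(R^{e+1}i_{y*}\La(q+1))|_x\longrightarrow\cH^e(\La(q))
\]
is defined as follows. Suppose first that $\cO_{\overline{\{y\}},x}$ is normal,
with uniformizer $\varpi$. If $\ch\kappa(x)\ne p$, the map is a Tate twist of the
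valuation. If $\ch\kappa(x)=p$, the stalks of both sheaves are Milnor $K$-groups
tensored with $\La$ \cite[2.8, 5.12]{BK}, and the map is the tame symbol
$\{\varpi,u_1,\dots,u_q\}\mapsto\{\bar u_1,\dots,\bar u_q\}$. In general one sums
over the points $x'$ of the normalization above $x$, composing with the
corestriction (the norm, on Milnor $K$-groups) from $x'$ to $x$.

By \eqref{deg} and purity, this map of sheaves is the same as a morphism
\[
\partial_{y,x}:(Ri_{y*}D_y)|_x\longrightarrow D_x[1].
\]
The residue maps in Galois cohomology are induced by this morphism and, if
$\ch\kappa(x)\neq p$, by its Tate twists. This restates their usual definition
through Hochschild--Serre edge maps. Theorem \ref{main}(3) therefore follows from
\begin{equation}\label{goal}
d_{y,x}=-\partial_{y,x},
\end{equation}
and by \eqref{deg} this may be checked on the one cohomology sheaf displayed above.

\subsection{Infinite coefficients}
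The complex $D_S$ for $n=\infty$ is the direct limit of those for finite $n$ (see
Proposition \ref{Gm}). The functor $Rf^!$ commutes with this limit because $Rf_!$
preserves constructibility. Purity, the equality \eqref{goal}, and the
invertibility of $\theta_X$ are statements about cohomology sheaves, so they pass
to the limit. In proving them we assume $n<\infty$. The other arguments apply to
all $n$.

\section{Duality over a ring of integers}

\subsection{The dualizing complex of the base}

\begin{prop}\label{Gm}
In the Dedekind case there is a unique isomorphism
$\Gm\otimes^L\La[-1]\cong\La(1)'$ that extends the Kummer isomorphism over
$S[1/p]$.
\end{prop}

\begin{proof}
The complex $T(A)=A\otimes^L\La[-1]$ is the mapping fiber of $p^n:A\to A$ if
$n<\infty$, and of $A\to A\otimes\Z[1/p]$ if $n=\infty$. So $T$ commutes with
$Rj_*$, and $T(\Gm)=\La(1)$ on $S[1/p]$. Since $H^m(K^{\sh},\Gm)=0$ for $m>0$, we
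have $j_*\Gm=Rj_*\Gm$. Applying $T$ to the divisor sequence
\[
0\to\Gm\to j_*\Gm\to i_*\Z\to0
\]
exhibits $T(\Gm)$ as the mapping fiber of a morphism $Rj_*\La(1)\to i_*\La[-1]$.
On $\cH^1$ this morphism is the valuation up to sign, so it is $\pm\delta^{\val}$
by \eqref{deg}. The sign does not affect the fiber or its map to $Rj_*\La(1)$.
This proves existence. The difference of two such isomorphisms factors through a
morphism $T(\Gm)\to i_*\La[-2]$, which is zero because $T(\Gm)\in D^{\le1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Artin--Verdier duality \cite[II.2.6, II.3.1]{Mi2} states that
$H^3_c(S,\Gm)=\Q/\Z$, and that
\begin{equation}\label{AV}
H^m_c(S,N)\times\Ext_S^{3-m}(N,\Gm)\longrightarrow H^3_c(S,\Gm)
\end{equation}
is a perfect pairing of finite groups for every constructible torsion sheaf $N$.
By the five lemma this extends to bounded constructible complexes, such as
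$N=Rf_!L$.

Summing Proposition \ref{Gm} over $p$ gives a distinguished triangle
\[
\mathbf D_S[-2]\longrightarrow\Gm\longrightarrow\Gm\otimes\Q\longrightarrow .
\]
Define the trace map as the composite
\[
H^1_c(S,Rf_!Rf^!\mathbf D_S)\longrightarrow H^1_c(S,\mathbf D_S)
\longrightarrow H^3_c(S,\Gm)=\Q/\Z .
\]
The groups $\Ext^*_S(N,\Gm\otimes\Q)$ are $\Q$-vector spaces killed by a positive
integer, so they vanish. Hence
\[
\Ext_X^{1-m}(L,\mathbf D_X)=\Ext_S^{1-m}(N,\mathbf D_S)=\Ext_S^{3-m}(N,\Gm).
\]
This isomorphism sends $u$ to the composite of $Rf_!(u)$ with
$Rf_!Rf^!\mathbf D_S\to\mathbf D_S\to\Gm[2]$. It therefore identifies the pairing
of the theorem with \eqref{AV}. \qed

\section{The case where $p$ is invertible}

\subsection{Reduction to a smooth divisor}
The material of this section is standard; compare \cite[\S2]{JSS}. Let $y\spz x$
with $\ch\kappa(x)\ne p$, and put $q=|x|$. To study $d_{y,x}$ we may assume that
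$X$ is integral with generic point $y$, and that $p$ is invertible on $X$.

\begin{prop}\label{tame}\
\begin{enumerate}
\item If \eqref{goal} holds at the points above $x$ of the normalization of $X$,
then it holds at $x$.
\item If $X$ is normal, then $d_{y,x}=c\,\partial_{y,x}$ for some $c\in\La$.
\item If $f(y)=f(x)$, then \eqref{goal} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The normalization $\pi:X'\to X$ is finite. The counit $\pi_*D_{X'}\to D_X$
commutes with connecting morphisms and is the identity at $y$. Under Poincar\'e
duality, the induced maps $\pi_*D_{x'}\to D_x$ are the corestrictions, by the
transitivity of trace maps \cite[XVIII 2.9]{SGA4}. Thus
$d_{y,x}=\sum_{x'}\operatorname{Cor}_{x'/x}\circ\,d_{y,x'}$, and the same formula
defines $\partial_{y,x}$.

(2) The valuation $(R^1i_{y*}\La(q+1))|_x\to\La(q)$ is an isomorphism, and every
endomorphism of $\La(q)$ on $x$ is a scalar.

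(3) By (1) we may assume that $X$ is normal. Let $B=f(x)$ if this point is closed,
and $B=S[1/p]$ otherwise. Since $\kappa(f(x))$ is perfect, we can shrink $X$ so
that $X$ and $Z=\overline{\{x\}}$ are smooth over $B$ and $Z$ has an equation
$\varpi$. Under Poincar\'e duality, the isomorphism $D_Z\cong Ri_Z^!D_X$ is
multiplication by the cycle class $\operatorname{cl}(Z)\in H^2_Z(X,\La(1))$
\cite[Cycle 2.3.8]{SGA45}. The connecting map sends the Kummer class of $\varpi$
to $-\operatorname{cl}(Z)$ \cite[Cycle 2.1.3]{SGA45}. Hence $c=-1$.
\end{proof}

\section{The case of characteristic $p$}\label{charp}

In this section $S=\Spec k$, where $k$ is perfect of characteristic $p$.

\subsection{Logarithmic forms}
We use the following known facts.
\begin{enumerate}
\item[(a)] For a field $F$ finitely generated over $k$, the symbol map
$K^M_q(F)/p^n\to H^0(F,W_n\Omega^q_{\log})$ is bijective \cite[2.8]{BK}. On
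$\Spec F$ there is an exact sequence \cite[\S1.4, Lemme 3]{CTSS}
\[
0\to\Omega^q_{\log}\xrightarrow{p^{n-1}}W_n\Omega^q_{\log}
\to W_{n-1}\Omega^q_{\log}\to0 .
\]
\item[(b)] The Gersten complexes of Milnor $K$-theory are covariant for proper
morphisms through the norm maps, compatibly with \'etale base change
\cite[4.1, 4.6]{Ro}. By (a), a proper morphism $\pi:X'\to X$ therefore induces a
functorial map of complexes $\pi_*M_{X'}\to M_X$. For $u:V\to X$ \'etale we have
$u^*M_X=M_V$.
\item[(c)] On a smooth $k$-scheme of pure dimension $d$, let $\omega=\Omega^d$,
and let $\nu\subset\omega$ be the subsheaf generated additively by the forms
$d\log u_1\wedge\dots\wedge d\log u_d$ with the $u_i$ units. If $C$ denotes the
Cartier operator, then
\[
0\to\nu\to\omega\xrightarrow{1-C}\omega\to0
\]
is exact (\cite[0.2.4]{Il}, \cite[\S1]{Mi1}).
\end{enumerate}

\subsection{Serre duality at the generic point}\label{generic}
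Suppose that $k$ is algebraically closed. Let $P=\mathbb P^d_k$ with $d\ge1$ and
affine coordinates $t_1,\dots,t_d$. The \v Cech class of
$d\log t_1\wedge\dots\wedge d\log t_d$ is a basis of $H^d(P,\omega)$ fixed by $C$.
We use it to identify $H^d(P,\omega)$ with $k$, so that $C$ becomes the $p$-th
root. As $H^{d-1}(P,\omega)=0$, fact (c) gives $H^d(P,\nu)=\Fp$.

Let $F$ be a finite separable extension of $k(P)$, and let $\pi:P'\to P$ be the
normalization of $P$ in $F$. Let $E$ run through the directed set of effective
divisors on $P$ outside which $\pi$ is \'etale. Put
$V_E=P'\smallsetminus\pi^{-1}E$ and $L_E=u_!\Fp$, where $u:V_E\to P$ is the
restriction of $\pi$. We write ${}^\vee$ for the $\Fp$-dual and ${}^*$ for the
$k$-dual.

\begin{lem}\label{serre}
We have $H^m(F,\nu)=0$ for $m>0$, and $\varinjlim_E H^m(P,L_E)^\vee=0$ for
$m\ne d$. Moreover the map
\[
H^0(F,\nu)=\varinjlim_E\Hom(L_E,\nu)\longrightarrow\varinjlim_E H^d(P,L_E)^\vee,
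\qquad w\longmapsto H^d(w),
\]
is bijective.
\end{lem}

\begin{proof}
Let $\cL_E=(\pi_*\cO_{P'})(-E)$, with the endomorphism $\varphi(a)=a^p$. The map
$1-\varphi$ is bijective on any proper ideal of a henselian local $\Fp$-algebra.
So Artin--Schreier theory on $P'$ and the exactness of $\pi_*$ give an exact
sequence
\[
0\to L_E\to\cL_E\xrightarrow{1-\varphi}\cL_E\to0 .
\]

The space $H=H^m(P,\cL_E)$ has finite dimension and $\varphi$ is $p$-linear on it.
Hence $H=(H^{\varphi=1}\otimes_{\Fp}k)\oplus H_0$, with $\varphi$ nilpotent on
$H_0$ \cite[\S14]{Mu}. It follows that $1-\varphi$ is surjective for every $m$,
and so $H^m(P,L_E)=H^{\varphi=1}$. Define $\varphi^t$ on $H^*$ by
$(\varphi^t\lambda)(h)=\lambda(\varphi h)^{1/p}$. By the same decomposition,
$1-\varphi^t$ is surjective, and restriction of linear forms identifies its kernel
with $(H^{\varphi=1})^\vee$. We obtain exact sequences, natural in $E$,
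\begin{equation}\label{dualAS}
0\to H^m(P,L_E)^\vee\to H^m(P,\cL_E)^*\xrightarrow{1-\varphi^t}H^m(P,\cL_E)^*\to0 .
\end{equation}

Serre duality on $P$ \cite[III.7.1]{Ha} gives
\[
H^m(P,\cL_E)^*=\Ext^{d-m}_{\cO_P}(\cL_E,\omega)
=\Ext_{\cO_P}^{d-m}(\pi_*\cO_{P'},\omega(E)).
\]
The limit of the sheaves $\omega(E)$ is the sheaf of rational $d$-forms, which is
an injective $\cO_P$-module. Hence the limit of these groups is zero for $m\neq d$.
For $m=d$ it is $\Hom_{k(P)}(F,\Omega^d_{k(P)})$. We identify this group with
$\Omega^d_F$ by sending a form $\alpha$ to
$w_\alpha:a\mapsto\Tr_{F/k(P)}(a\alpha)$.

A map $w:\cL_E\to\omega$ corresponds to the linear form $H^d(w)$, and
$\varphi^tH^d(w)=H^d(C\circ w\circ\varphi)$. Since $C$ commutes with the trace of
an \'etale map, we have $C\Tr(a^p\alpha)=\Tr(a\,C\alpha)$. In other words
$C\circ w_\alpha\circ\varphi=w_{C\alpha}$. The limit of \eqref{dualAS} for $m=d$
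is therefore
\[
0\to\varinjlim_E H^d(P,L_E)^\vee\to\Omega^d_F\xrightarrow{1-C}\Omega^d_F\to0 .
\]
By (c), the two-term complex on the right computes $H^*(F,\nu)$. Finally, if
$\alpha\in H^0(F,\nu)$ and $E$ is large, then $w_\alpha|_{L_E}$ is the map
$u_!\Fp\to\nu$ adjoint to $\alpha$, because the trace is the sum over the sheets
of $u$. So the bijection just obtained is the stated one.
\end{proof}

Now let $k$ be any perfect field of characteristic $p$.

\begin{cor}\label{acyclic}
For $x\in X_q$ and any $k$-morphism $g$ from $x$ to a $k$-scheme, we have
$R^mg_*\nu_x=0$ for $m>0$.
\end{cor}

\begin{proof}
The stalks are limits of finite sums of groups $H^m(F,W_n\Omega^q_{\log})$, with
$F$ a function field in $q$ variables over $\bar k$. Such a field is $\bar k$ or a
finite separable extension of $\bar k(\mathbb P^q)$. Apply Lemma \ref{serre} and
the exact sequence in (a).
\end{proof}

This acyclicity is known \cite[\S2]{Mo}. It shows that $\pi_*M_X=R\pi_*M_X$ for
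every morphism $\pi$ with source $X$. In particular, for a closed immersion
$\iota:Z\to X$ with open complement $u:V\to X$, the exact sequence
\[
0\to\iota_*M_Z\to M_X\to u_*M_V\to0
\]
represents the localization triangle of $M_X$. Hence $R\iota^!M_X=M_Z$, and the
connecting maps of $M_X$ are given by its differential $-\partial$. So Theorem
\ref{main}(2) will imply \eqref{goal} over $k$.

\subsection{Construction of $\theta_X$}
For $X$ proper, let $\theta_X:M_X\to Rf^!\La$ be adjoint to the degree map
$f_*M_X\to M_S=\La$ of (b). For a morphism $\pi:X'\to X$ of proper $k$-schemes,
let $\pi^\flat:M_{X'}\to R\pi^!M_X$ be adjoint to the push-forward. By
functoriality of the push-forward,
\begin{equation}\label{push}
\theta_{X'}=R\pi^!(\theta_X)\circ\pi^\flat .
\end{equation}

Suppose that $\pi$ restricts to an \'etale map $u$ on an open set $V\subset X'$.
We claim that $\pi^\flat|_V$ is the identity of $M_V=u^*M_X$. Equivalently, the
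map of complexes $u_!M_V\to\pi_*M_{X'}\to M_X$ is the counit. The terms of
$u_!M_V$ are generated by sections of the following kind. Take $W$ \'etale over
$X$, an $X$-morphism $W\to V$, and a section $a$ of $M_X$ over $W$. The graph of
$W\to V$ is open and closed in $X'\times_XW$; place $a$ on it and extend by zero.
The counit sends this section to $a$. So does the push-forward, because the graph
maps isomorphically to $W$. This proves the claim, and \eqref{push} gives
$\theta_{X'}|_V=u^*\theta_X$.

For general $X$ choose a compactification $\bar X$ and put
$\theta_X=\theta_{\bar X}|_X$. Let $u:V\to X$ be \'etale and let $\bar V$ be a
compactification of $V$. Apply the previous paragraph to the two projections of
the closure of the graph of $u$ in $\bar V\times\bar X$. This gives
$\theta_V=u^*\theta_X$. For $u=\mathrm{id}$ it shows that $\theta_X$ does not
depend on $\bar X$.

A proper map $X'\to X$ extends to a map of compactifications under which $X'$ is
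the inverse image of $X$. Hence \eqref{push} holds for all proper maps. In
particular $R\iota^!\theta_X=\theta_Z$ for a closed immersion $\iota:Z\to X$.

\subsection{Proof of Theorem \ref{main}(2)}
It remains to show that the cone $Q_X$ of $\theta_X$ is zero.

We may assume that $k=\bar k$. Indeed, let $V$ be \'etale over $X$, with
structural map $g$. Since $Rg_!\La$ is constructible, the limit over the finite
extensions $k'/k$ is
\[
\varinjlim H^{-m}(V_{k'},D_X)=\varinjlim\Ext^{-m}_{k'}(Rg_!\La,\La)
=\Hom(H^m_c(V_{\bar k},\La),\La).
\]
So $D_X$, like $M_X$ and the degree map, commutes with extension to $\bar k$.

We may also assume that $n=1$. The sequence in (a) gives an exact sequence of
Moser complexes. On a compactification, the degree map sends it to
$0\to\Z/p\to\Z/p^n\to\Z/p^{n-1}\to0$. By adjunction the three maps $\theta_X$ form
a morphism of distinguished triangles, and we can use induction on $n$.

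We now use induction on $d=\dim X$, the case $d=0$ being clear. Let $V$ be \'etale
over $X$. For $\iota:Z\to V$ closed and nowhere dense, we have
$R\iota^!Q_V=Q_Z=0$. Hence $H^*(V,Q_X)$ does not change when $V$ is replaced by a
dense open subset. To prove that it vanishes, we may therefore assume that $V$ is
integral of dimension $d$. Write its function field $F$ as a finite separable
extension of $k(P)$. In the notation of \S\ref{generic}, we must show that
$\theta_P$ induces bijections
\begin{equation}\label{limit}
H^{d-m}(F,\nu)=\varinjlim_E H^{-m}(V_E,M_P)\longrightarrow
\varinjlim_E H^{-m}(V_E,D_P)=\varinjlim_E H^m(P,L_E)^\vee .
\end{equation}
For $m\neq d$ both sides vanish by Lemma \ref{serre}.

Symbols of units have no residues, so there is a map of complexes $\nu[d]\to M_P$.
It is an isomorphism at the generic point of $P$. Its composite with $\theta_P$ is
adjoint to a linear form on $H^d(P,\nu)=\Fp$, that is, to a scalar $c\in\Fp$. For
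$m=d$, the map \eqref{limit} is $c$ times the bijection of Lemma \ref{serre}.

Suppose that $c=0$. Then $\theta_P$ vanishes at the generic point. But $\theta_P$
commutes with connecting maps, and $\theta$ is an isomorphism on the hyperplane
$t_1=0$ by induction. So the residue map along this hyperplane would be zero. This
is false, since it sends $\{t_1,\dots,t_d\}$ to $\{t_2,\dots,t_d\}\neq0$. Hence
$c\ne0$, and \eqref{limit} is bijective. \qed

\subsection{Trace maps}
The form in which \cite{JSS} states this result follows formally. The uniqueness
argument is the one given there in \S3.7.

\begin{cor}\label{traces}
There is a unique transitive family of morphisms $\tr_g:Rg_!M_{X'}\to M_X$,
indexed by the morphisms $g:X'\to X$ of $k$-schemes, such that $\tr_g$ is the
counit if $g$ is \'etale and the inclusion if $g$ is a closed immersion. The
adjoint $M_{X'}\to Rg^!M_X$ of $\tr_g$ is an isomorphism.
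\end{cor}

\begin{proof}
Transporting the counits $Rg_!D_{X'}\to D_X$ by $\theta$ gives a family with all
these properties. Consider any transitive family with the stated values. If $X$ is
proper, $\tr_f$ is determined by its effect on $\cH^0(f_*M_X)$, by \eqref{deg}.
This sheaf is generated by the contributions of the closed points, which are
\'etale over $k$, so $\tr_f$ is the degree map. Composing with an open immersion,
we find that $\tr_f$ is adjoint to $\theta_X$ for every $X$. Transitivity then
forces the adjoint of $\tr_g$ to be $Rg^!(\theta_X)^{-1}\circ\theta_{X'}$.
\end{proof}

\section{The case of mixed characteristic}

In this section we are in the Dedekind case. By Proposition \ref{tame}(3) and
\S\ref{charp}, the equality \eqref{goal} holds whenever $y$ and $x$ lie in the
same fiber of $f$. It remains to treat $y\in X_\eta$ and $x\in X_s$, with $s$ a
closed point. We use induction on $q=|x|=\operatorname{trdeg}(\kappa(y)/K)$, for
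all $X$ at once. We may assume that $X$ is integral with generic point $y$. Then
$X_s$ has pure dimension $q$. We are free to shrink $X$ around $x$, or to
compactify it.

\subsection{Relative dimension zero}
Let $q=0$. Take $X$ proper, hence finite over $S$. The stalk of $R^1i_{y*}\La(1)$
at a geometric point $\bar x$ is a finite sum of groups $F^\times/p^n$, with $F$
finite over $K^{\sh}$. On each of them $\partial_{y,x}$ is the normalized
valuation $v_F$. The counit $f_*D_X\to D_S$ commutes with connecting morphisms. It
induces the norm on $F^\times/p^n$, and the identity of $\La$ at $\bar x$. Since
$K^{\sh}$ has algebraically closed residue field,
\[
d_{y,x}(a)=d_{\eta,s}(N_{F/K^{\sh}}a)=-v_{K^{\sh}}(N_{F/K^{\sh}}a)=-v_F(a).
\]

\subsection{Vanishing of the discrepancy}\label{step}
Let $q\ge1$, and write $\varepsilon=d+\partial$ for the discrepancy in
\eqref{goal}.

\begin{lem}\label{cycle}
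For every $z\in(X_s)_{q-1}$ we have
\[
\sum_{w\in(X_s)_q,\ w\spz z}\partial_{w,z}\,\varepsilon_{y,w}=0
\]
on $H^*(y,\La(q+1))$. The same holds on every \'etale $X$-scheme, and after any
Tate twist if $p$ is invertible on $X$.
\end{lem}

\begin{proof}
A point $w$ with $y\spz w\spz z$ lies in $X_s$ or in $X_\eta$. In both cases
$d_{w,z}=-\partial_{w,z}$: in the first because $w$ and $z$ lie in one fiber, and
in the second by induction. So $d^1\circ d^1=0$ gives
$\sum_w\partial_{w,z}d_{y,w}=0$. Adding \eqref{dd}, we get
$\sum_w\partial_{w,z}\varepsilon_{y,w}=0$. If $w\in X_\eta$, then $y$ and $w$ lie
in one fiber, so $\varepsilon_{y,w}=0$.
\end{proof}

\emph{Suppose that $\ch\kappa(s)=p$.} Take $X$ proper, and put
\[
A=Ri_{y*}\La(q+1)[2q+1].
\]
Apply Lemma \ref{cd} to $y\to X$ and to $y\to S$. It shows that both $A|_{X_s}$
and $(Rf_*A)|_s$ lie in degrees $\le-q$.

The maps $\varepsilon_{y,w}$, for the finitely many $w\in(X_s)_q$, define a map of
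sheaves
\[
\varepsilon_y:\ \cH^{-q}(A|_{X_s})=(R^{q+1}i_{y*}\La(q+1))|_{X_s}
\longrightarrow\bigoplus_{w\in(X_s)_q}i_{w*}\nu_w .
\]
Its target is the lowest term of $M_{X_s}$. By Lemma \ref{cycle}, its image lies
in the kernel of the differential, which is $\cH^{-q}(M_{X_s})$. By \eqref{deg},
it is therefore induced by a morphism $A|_{X_s}\to M_{X_s}$. Now Theorem
\ref{main}(2), adjunction and proper base change give
\[
\Hom(A|_{X_s},M_{X_s})=\Hom(A|_{X_s},Rf_s^!\La)=\Hom\big((Rf_*A)|_s,\La\big).
\]
The last group is zero, because $(Rf_*A)|_s$ lies in degrees $\le-q<0$. Hence
$\varepsilon_y=0$, and so $\varepsilon_{y,x}=0$.

\emph{Suppose that $\ch\kappa(s)\ne p$.} By Proposition \ref{tame} we may assume
that $X$ is normal, that $p$ is invertible on $X$, and that
$\varepsilon_{y,x}=c\,\partial_{y,x}$ with $c\in\La$. Shrink $X$ so that
$(X_s)_{\mathrm{red}}$ is smooth and irreducible, and choose a point $z$ of
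codimension one on it. Let $\varpi$ be a uniformizer of $\cO_{X,x}$, and let
$u\in\cO_{X,x}^\times$ lift a uniformizer of $(X_s)_{\mathrm{red}}$ at $z$. Apply
Lemma \ref{cycle} to the symbol $\{\varpi,u\}\in H^2(y,\La(2))$. It gives
\[
0=c\,\partial_{x,z}\partial_{y,x}\{\varpi,u\}=c .
\]

This proves \eqref{goal} in all cases, and with it Theorem \ref{main}(3). \qed

\subsection{Uniqueness of the gluing}
We prove Theorem \ref{main}(4), so $X$ is again an arbitrary $S$-scheme. By
\eqref{sign} and \eqref{goal}, the components of $\delta_X$ are
$-d_{y,x}=\partial_{y,x}$. Put
\[
G^m(X)=\Hom(Rj_*D_U,\,i_*D_Y[m]).
\]

\begin{prop}\label{unique}
We have $G^m(X)=0$ for $m\le0$. An element $\gamma\in G^1(X)$ vanishes if all its
components vanish. If $X_\eta$ is smooth and equidimensional, it suffices that the
components at the generic points of $X_\eta$ vanish.
\end{prop}

\begin{proof}
Let $\iota:Z\to X$ be a closed immersion, and let $g:V=U\smallsetminus Z\to X$ be
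the inclusion. The localization triangle of $Rj_*D_U$ along $Z$ and adjunction give
a long exact sequence
\begin{equation}\label{les}
\cdots\to\Hom(i^*Rg_*D_V,D_Y[m])\to G^m(X)\xrightarrow{R\iota^!}G^m(Z)\to\cdots .
\end{equation}
The map $R\iota^!$ preserves the components at points of $Z$, and $i^*Rg_*D_V$
depends only on $V_\eta$. Taking for $Z$ the reduced closure of $X_\eta$, we may
thus assume that $X$ is reduced and $X_\eta$ is dense. We use induction on
$d=\dim X_\eta$, starting from the empty scheme. Since $\dim Y\le d$, the complex
$D_Y=M_Y$ lies in degrees $\ge-d$.

Choose an affine open subset $V_\eta\subset X_\eta$, smooth of pure dimension $d$,
whose complement has dimension $<d$. Let $Z$ be the closure in $X$ of this
complement. If $X_\eta$ is smooth and equidimensional, take instead
$V_\eta=X_\eta$ and $Z=\emptyset$. In both cases $V_\eta\to X$ is an affine
morphism, and $D_V=\La(d+1)[2d+2]$ on $V_\eta$. By Lemma \ref{cd}, the complex
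$i^*Rg_*D_V$ lies in degrees $\le-d-1$.

For $m\le0$ the first group in \eqref{les} is therefore zero, and $G^m(X)=0$ by
induction.

Let $\gamma\in G^1(X)$ satisfy the hypothesis. Its image in $G^1(Z)$ vanishes, by
induction or because $Z=\emptyset$. So $\gamma$ comes from a morphism
$\gamma':i^*Rg_*D_V\to D_Y[1]$. By \eqref{deg}, this morphism is determined by a
map of sheaves into
\[
\cH^{-d}(D_Y)\subset\bigoplus_{x\in Y_d}i_{x*}\nu_x ,
\]
and hence by its restrictions to the points $x\in Y_d$. Such a point is not in
$Z$, since $\dim(Z\cap Y)<d$. So $\gamma'|_x$ is the sum of the components
$\gamma_{y,x}$ over the generic points $y$ of $X$ that specialize to $x$. These
vanish, and thus $\gamma'=0$.
\end{proof}

This gives both characterizations of $\delta_X$. Finally, consider two
distinguished triangles
\[
i_*D_Y\xrightarrow{a}D\xrightarrow{b}Rj_*D_U\xrightarrow{\delta_X},\qquad
i_*D_Y\xrightarrow{a'}D'\xrightarrow{b'}Rj_*D_U\xrightarrow{\delta_X}.
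\]
By the axioms of a triangulated category, there is an isomorphism $D\to D'$
compatible with $a,a'$ and with $b,b'$. The difference $h$ of two such
isomorphisms satisfies $ha=0$ and $b'h=0$. Write $h=h_1b$. Since $b$ is invertible
on $U$, the endomorphism $b'h_1$ of $Rj_*D_U$ vanishes on $U$, so it is zero by
adjunction. Hence $h_1=a'h_2$ with $h_2\in G^0(X)=0$, and $h=0$. This completes
the proof of Theorem \ref{main}. \qed

\end{document}
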